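\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\pa}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\RR}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\EE}{\mathcal E}
\newcommand{\FF}{\mathcal F}
\newcommand{\Ch}{\mathsf T}

\title[A short proof of stable blow up]{A short proof of stable blow up for the critical co-rotational Wave Maps and equivariant Yang-Mills problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Rapha\"el and Rodnianski on stable blow up for co-rotational Wave Maps of any degree and for the equivariant Yang-Mills equation, including the sharp rates and the quantization of the energy. The blow up profile is given in closed form by a Chebyshev polynomial, and one energy estimate near the backward light cone covers all cases.
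\end{abstract}

\maketitle

\section{Introduction}

We consider two energy critical equations: the Wave Map problem (WM) from $\RR^{2+1}$ to $\mathbb S^2$ and the Yang-Mills problem (YM) on $\RR^{4+1}$. Each has a scale invariant family of static solutions, and a singularity can form by sliding along this family to zero scale. For maps of the form $(\sin u\cos k\theta,\sin u\sin k\theta,\cos u)$, and for $SO(4)$ equivariant connections, the two problems reduce to
\begin{equation}\label{eq}
\pa_t^2u-\pa_r^2u-\frac{\pa_ru}{r}+k^2\frac{f(u)}{r^2}=0,\qquad (u,\pa_tu)_{|t=0}=(u_0,v_0),\qquad f=gg'.
\end{equation}
The conserved energy is
$$E(u,v)=\int_0^\infty\Big(v^2+(\pa_ru)^2+k^2\frac{g^2(u)}{r^2}\Big)r\,dr.$$
The function $g$, the ground state $Q$ and its limit $a=Q(+\infty)$ are
$$
\begin{array}{lllll}
\text{(WM)}& k\ge1,& g(u)=\sin u,& Q(r)=2\arctan (r^k),& a=\pi,\\[3pt]
\text{(YM)}& k=2,& g(u)=\frac12(u^2-1),& Q(r)=\frac{1-r^2}{1+r^2},& a=-1.
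\end{array}
$$

By the works of Shatah and Tahvildar-Zadeh \cite{ST} and Struwe \cite{St}, an equivariant wave map can become singular at a time $T$ only by concentrating a harmonic map at a scale $\lambda\ll T-t$. This scenario was observed numerically in \cite{BCT}, and rates were derived formally in \cite{BOS} for (YM) and in \cite{OS} for $k=1$. The first rigorous examples are the stable solutions of Rodnianski and Sterbenz \cite{RS} for $k\geq4$, and the solutions of Krieger, Schlag and Tataru \cite{KST1,KST2}, which display a continuum of rates. Rapha\"el and Rodnianski \cite{RR} then obtained a stable regime, with its sharp rate, for every $k$ and for (YM). Starting from their result, Kim \cite{Kim} identified the universal constant in the $k=1$ rate. Jeong \cite{Je} constructed smooth $k=1$ solutions with other, quantized rates.

Our purpose is to give a short proof of the theorem of \cite{RR}. No estimate from these works is used as an input.

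\subsection{Statement of the result}

The spaces $\HH$ and $\HH^2_a$ are those of \cite{RR} and are recalled in section \ref{snot}. Let $\chi$ be a smooth cut-off with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$.

\begin{theorem}[Stable blow up dynamics, \cite{RR}]\label{main}
Consider (WM) with $k\ge1$, or (YM). There is a non-empty open set $\mathcal O\subset\HH^2_a$ such that every solution of \eqref{eq} with data in $\mathcal O$ blows up at a finite time $T$, in the following way.

\noindent{\em (i) Blow up speed.} There is a positive $\lambda\in\mathcal C^2([0,T))$ such that, as $t\to T$, $u(t,\lambda(t)\cdot)\to Q$ in $H^1_{loc}$ and
\begin{align}
\lambda(t)&=c_k(1+o(1))\frac{T-t}{|\log(T-t)|^{\frac1{2k-2}}}&&\text{for $k\ge2$ and for (YM)},\label{law2}\\
\lambda(t)&=(T-t)e^{-\sqrt{|\log(T-t)|}+O(1)}&&\text{for $k=1$},\label{law1}
\end{align}
where
\begin{equation}\label{ck}
c_k^{2k-2}=\frac{4^{k-2}}{k^2(k-1)}\int_0^\infty (rQ')^2r\,dr.
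\end{equation}
In addition $b:=-\lambda_t=\frac{\lambda}{T-t}(1+o(1))\to0$.

\noindent{\em (ii) Quantization of the focused energy.} Let $S(t,r)=a+\chi(\frac{br}{\lambda})\big(Q(\frac r\lambda)-a\big)$. There is $(u^*,v^*)\in\HH$ such that
\begin{equation}\label{conv}
\lim_{t\to T}\big\|\big(u-S-u^*,\ \pa_t(u-S)-v^*\big)\big\|_{\HH}=0,
\end{equation}
\begin{equation}\label{quant}
E(u_0,v_0)=E(Q,0)+E(a+u^*,v^*).
\end{equation}
\end{theorem}

\noindent{\it Comments on the result}\medskip

{\it 1. Normalizations.} In the arXiv version of \cite{RR}, the cut-off in (ii) is written on $Q$ and the last term of \eqref{quant} is written $E(u^*,v^*)$. Since $a\neq0$, these formulas have to be read relative to the vacuum $a$, as above. For (WM) the two expressions for the last term coincide. The integral in \eqref{ck} equals $2\pi/\sin(\pi/k)$ for (WM) and $8/3$ for (YM). The (YM) constant is therefore $\sqrt{2/3}$, the value predicted in \cite{BOS}.

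\smallskip
{\it 2. Initial data.} The set $\mathcal O$ is a neighborhood of an explicit smooth datum, which equals $(Q,0)$ for large $r$ and can be taken arbitrarily close to $(Q,0)$ in $\HH$.

\smallskip
{\it 3. Borrowed ideas.} Conjugating the linearized flow to a repulsive one goes back to \cite{RS}. From \cite{RR} we take the sign of the corrected energy (Lemma \ref{lrep}), the use of a region with space-like boundary, and the small factor gained from a wide orthogonality condition. The functional of section \ref{sk1} is a nonlinear, first order relative of the linear functionals of \cite{Kim}. Its weight is classical, see \cite{AM}. We do not recover Kim's refinement of \eqref{law1}.

\smallskip
{\it 4. New ingredients.} We are not aware of an earlier use of the closed formula \eqref{Qb}, or of the exact expression \eqref{Psi} for its error. The other new point is that the single rough bound \eqref{rough} suffices for the whole theorem, even when $k=1$.

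\subsection{Functional spaces and notations}\label{snot}

Integrals written without a differential are taken against $r\,dr$ or $y\,dy$. We set
\begin{align*}
\|(\phi,\sigma)\|_{\HH}^2&=\int\Big(\sigma^2+\phi_r^2+\frac{\phi^2}{r^2}\Big),\\
\|(\phi,\sigma)\|_{\HH^2}^2&=\|(\phi,\sigma)\|_{\HH}^2+\|(\sigma,0)\|_{\HH}^2+\int\Big(\phi_{rr}^2+\frac1{r^2}\Big(\phi_r-\delta_{k1}\frac\phi r\Big)^2\Big),
\end{align*}
and $\HH^2_a=(Q,0)+\HH^2$. The $\HH^2$ norm is equivalent to $\|\nabla(e^{ik\theta}\phi)\|_{H^1(\RR^2)}+\|e^{ik\theta}\sigma\|_{H^1(\RR^2)}$. We also write
$$\Lambda=y\pa_y,\qquad J=\Lambda Q,\qquad |h|_*=|h|+|\Lambda h|,\qquad \ell(y)=(1+|\log y|)^{\frac12},$$
and we denote truncated projections on $J$ by
$$(h)_m=\int_0^mhJ\,y\,dy.$$

Three constants are chosen in this order: $K$ large, $M$ large depending on $K$, and $b_0$ small depending on both. \emph{The letter $C$ denotes constants independent of $K,M,b_0$. The symbols $\lesssim$ and $O(\cdot)$ allow dependence on $K$ and $M$, but not on $b_0$.}

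\subsection{Strategy of the proof}\ \medskip

{\bf Step 1} The profile. In a stereographic coordinate $z$ on the target, $Q$ is $z=y^{-k}$. The exact self-similar solutions of \cite{BCT,Co} are $z=(b/2)^ke^{k\xi}$ with $\cosh\xi=1/(by)$, and they are singular on the light cone $by=1$. We replace $e^{k\xi}$ by $2\cosh k\xi$, which is a polynomial in $1/(by)$. The resulting profile $Q_b$ is smooth across the cone, and its error is explicit and of size $b^{2k}$. This takes the place of the inductive expansion of \cite{RR} and of its separate treatment of $k=1$, $k=2$, and larger odd and even $k$.

\smallskip
{\bf Step 2} The $H^2$ bound. We work only in $y\le 2/b$, where $y=r/\lambda$. This region has a space-like boundary, so the profile needs no cut-off and no global $H^2$ estimate is required. The second order energy $\EE$ of the remainder obeys
\begin{equation}\label{rough}
\EE\lesssim b^{4k}.
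\end{equation}
In this region the nonlinear terms are negligible by a power of $b$. Finite time blow up follows because the region shrinks at least at unit speed.

\smallskip
{\bf Step 3} The sharp law. For $k\ge2$ it is the modulation equation itself, tested on larger and larger balls. For $k=1$, \eqref{rough} lacks the logarithmic gain on which \cite{RR} and \cite{Kim} rely. We use instead an exact identity on the backward light cone, which has no boundary term.

\medskip
Sections \ref{sQ} and \ref{sprof} contain the algebra of the ground state and of the profile. Sections \ref{sdec} and \ref{sboot} set up the bootstrap, and section \ref{sen} closes it. Theorem \ref{main} is proved in section \ref{ssharp}. The appendices contain the Hardy inequalities and the local theory.

\section{Ground state and the conjugate Hamiltonian}\label{sQ}

The ground state solves $J=kg(Q)$, and $|J|$ is comparable to $y^k/(1+y^{2k})$. Completing the square as in \cite{Bo} gives, for $(u,v)\in\HH^2_a$,
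\begin{equation}\label{bog}
E(u,v)=E(Q,0)+\int(v^2+B^2),\qquad B=\pa_ru-k\frac{g(u)}r.
\end{equation}
The function $\kappa=kg'(Q)$ decreases from $k$ to $-k$, and $\Lambda J=\kappa J$. Moreover $-\Lambda\kappa$ equals $k^2-\kappa^2$ for (WM) and $\frac12(4-\kappa^2)$ for (YM). Hence
\begin{equation}\label{nu}
\nu:=-\frac{\Lambda\kappa}y\ge0,\qquad |\Lambda^i\nu|\le \frac{C_i\,y}{1+y^4}.
\end{equation}
Define
$$Ah=h_y-\frac\kappa yh=J\Big(\frac hJ\Big)_y,\qquad A^*w=-w_y-\frac{1+\kappa}yw=-\frac{(yJw)_y}{yJ}.$$
Then $AJ=0$ and, with $\Delta=\pa_y^2+y^{-1}\pa_y$,
$$A^*A=-\Delta+k^2\frac{f'(Q)}{y^2},\qquad AA^*=-\Delta+\frac\Omega{y^2},\qquad\Omega=(1+\kappa)^2+y\nu.$$
Explicitly, $\Omega=(k-1)^2+2(k+\kappa)$ for (WM) and $\Omega=1+\frac12(2+\kappa)^2$ for (YM). In both cases
\begin{equation}\label{Om}
\Omega>0,\qquad\Lambda\Omega\le0,\qquad\Omega(0)=(k+1)^2.
\end{equation}
On an interval $(0,Y)$ we use the Hilbert norm
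$$\|w\|_X^2=\int_0^Y\Big(w_y^2+\frac\Omega{y^2}w^2\Big).$$
Since $(\pa_1+i\pa_2)(e^{ik\theta}h)=e^{i(k+1)\theta}(h_y-kh/y)$ and $\kappa=k+O(y^2)$, the norm $\|Ah\|_X$ is controlled by $\|(h,0)\|_{\HH^2}$.

\begin{lemma}[Repulsivity]\label{lrep}
If $\|w\|_X<\infty$, then $\int_0^Y\nu\,wA^*w\le0$.
\end{lemma}

\begin{proof}
We have $\Lambda\Omega=\Lambda(y\nu)-2(1+\kappa)y\nu$. An integration by parts therefore gives
$$\int_0^Y\nu\,wA^*w=\frac12\int_0^Y\frac{\Lambda\Omega}{y^2}w^2-\frac12Y\nu(Y)w(Y)^2,$$
and both terms are non-positive.
\end{proof}

\section{An explicit family of almost self-similar solutions}\label{sprof}

Let $\Phi(z)=\pi-2\arctan z$ for (WM) and $\Phi(z)=\frac{z-1}{z+1}$ for (YM). In both cases $Q(y)=\Phi(y^{-k})$, $\Phi'(0)^2=4$ and $z\Phi'=-g(\Phi)$. Applying $z\pa_z$ to the last relation yields
\begin{equation}\label{Phi}
z\Phi'+z^2\Phi''=f(\Phi).
\end{equation}
Let $\Ch_k$ be the Chebyshev polynomial, $\Ch_k(\cos\theta)=\cos k\theta$. We define
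\begin{equation}\label{Qb}
Q_b=\Phi(z_b),\qquad z_b(y)=\alpha\,\Ch_k\Big(\frac1{by}\Big),\qquad\alpha=2^{1-k}b^k.
\end{equation}
Thus $z_b=y^{-k}p_k(b^2y^2)$ for a polynomial $p_k$ with $p_k(0)=1$. For instance $Q_b=Q$ if $k=1$, and $z_b=y^{-2}-b^2/2$ if $k=2$. The deviation from $Q$ and the error in the self-similar equation are
$$\Gamma=Q_b-Q,\qquad\Psi=b^2(1+\Lambda)\Lambda Q_b-\Delta Q_b+k^2\frac{f(Q_b)}{y^2}.$$

\begin{proposition}[The profile and its error]\label{pprof}
For small $b>0$ and $0<y\le10/b$,
\begin{equation}\label{Psi}
\Psi=k^2\alpha^2\,\frac{\Phi''(z_b)}{y^2}.
\end{equation}
For all $i,j\ge0$,
\begin{equation}\label{symb}
|\Lambda^i(b\pa_b)^j\Gamma|\le C_{ij}\frac{b^2y^2}{1+y^2},\qquad|\Lambda^i(b\pa_b)^j\Psi|\le C_{ij}\frac{b^{2k}y}{(1+y)^3}.
\end{equation}
For each fixed $m$,
\begin{equation}\label{flux}
(\Psi)_m=\tfrac12k^2\alpha^2\,\Phi'(m^{-k})^2+O_m(b^{2k+2}).
\end{equation}
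\end{proposition}

\begin{proof}
In the variable $x=1/(by)$,
$$y^2\Psi=\big[(1-x^2)\pa_x^2-x\pa_x\big]Q_b+k^2f(Q_b).$$
The two classical identities for $\Ch_k$ state that $z=z_b$ satisfies
$$(1-x^2)z_{xx}-xz_x=-k^2z,\qquad(1-x^2)z_x^2=k^2(\alpha^2-z^2).$$
Hence $y^2\Psi=k^2\big[-z\Phi'+(\alpha^2-z^2)\Phi''+f(\Phi)\big]$, and \eqref{Psi} follows from \eqref{Phi}.

For $0\le\vartheta\le1$ let $z^\vartheta=y^{-k}(1+\vartheta(p_k-1))$, with $p_k$ evaluated at $b^2y^2$. Then
$$\Gamma=y^{-k}(p_k-1)\int_0^1\Phi'(z^\vartheta)\,d\vartheta.$$
When $by$ is small, $z^\vartheta$ is comparable to $y^{-k}$. Otherwise $|z^\vartheta|\le Cb^k$. So $z^\vartheta\ge-\frac12$, and in this range $|\Phi^{(n)}(z)|\le C_n(1+|z|)^{-n-1}$ for $n\ge1$. The operators $\Lambda$ and $b\pa_b$ preserve the bounds $|z^\vartheta|\le Cy^{-k}$ and $|p_k-1|\le Cb^2y^2$. It follows that $\Gamma$ and its derivatives are bounded by $Cb^2y^2|J|$, and those of $\Psi$ by $Cb^{2k}\min(y^{3k-2},y^{-2})$. Since $\Gamma=0$ for $k=1$, this proves \eqref{symb}.

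Finally, replacing $z_b$ by $z=y^{-k}$ in $(\Psi)_m$ costs $O_m(b^{2k+2})$. As $J\,dy/y=\Phi'(z)\,dz$, what remains is $k^2\alpha^2\int_\infty^{m^{-k}}\Phi''\Phi'\,dz$, which gives \eqref{flux}.
\end{proof}

\section{Decomposition of the flow}\label{sdec}

Given $\lambda,b>0$, we set $y=r/\lambda$ and write
\begin{equation}\label{dec}
u=(Q_b+\e)(y),\qquad\pa_tu=\frac1\lambda\big(b\Lambda Q_b+\eta\big)(y).
\end{equation}
From now on, norms and integrals in $y$ are taken on $(0,Y)$ unless otherwise indicated, where
$$Y=\frac2b,\qquad R=\lambda Y.$$
The parameters will be fixed by the conditions
\begin{equation}\label{orth}
(\e)_M=(\eta)_M=0.
\end{equation}
The remainder is measured by
$$\EE=\|W\|_X^2+\|Z\|_{L^2}^2,\qquad W=A\e,\qquad Z=A\eta+b\nu\e.$$

Suppose that $\lambda$ and $b$ are $\mathcal C^1$ functions of time. Let
$$\frac{ds}{dt}=\frac1\lambda,\qquad\beta=-\lambda_t=-\frac{\lambda_s}\lambda,\qquad D_j=\pa_s+\beta(\Lambda+j),$$
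so that $\pa_t(\lambda^{-j}h)=\lambda^{-j-1}D_jh$ for $h=h(s,y)$. Equation \eqref{eq} becomes
\begin{equation}\label{sys1}
D_0\e=\eta+F_1,\qquad D_1\eta=-A^*W-\Psi-b_sJ+F_2,
\end{equation}
where
\begin{align*}
F_1&=-(\beta-b)\Lambda Q_b-b_s\pa_b\Gamma,\\
F_2&=-N-b_s\pa_b(b\Lambda\Gamma)-b(\beta-b)(1+\Lambda)\Lambda Q_b,\\
N&=k^2y^{-2}\big[f(Q_b+\e)-f(Q_b)-f'(Q)\e\big].
\end{align*}
We apply $A$, using $AJ=0$ and the commutation rule $D_{j+1}A=AD_j+\beta\nu$. This gives
\begin{equation}\label{sys2}
D_1W=Z+G_1,\qquad D_2Z=-AA^*W-\Sigma+G_2,
\end{equation}
with
\begin{align*}
\Sigma&=A\Psi-2b\nu\eta,\\
G_1&=-b_sA\pa_b\Gamma+(\beta-b)(\nu\e-A\Lambda\Gamma),\\
G_2&=AF_2+(\beta-b)\nu\eta+b\nu F_1+\e D_2(b\nu).
\end{align*}

\section{Initial data and the bootstrap regime}\label{sboot}

We call a state in $\HH^2_a$ \emph{trapped}, with parameters $(\lambda,b)$, if \eqref{orth} holds and
\begin{equation}\label{boot}
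0<b\le b_0^{1/3},\qquad\EE\le K^2b^{4k}.
\end{equation}

\begin{lemma}[Bounds in the trapped regime]\label{lpt}
A trapped state satisfies, on $(0,Y]$,
\begin{gather}
|W|\le CKb^{2k}\log^{\frac12}(2+y),\qquad|\e|_*\lesssim b^{2k}y\ell,\qquad|\eta|\lesssim b^{2k},\label{pt}\\
|N|\lesssim b^{2k+2}\ell^2,\qquad\|AN\|_{L^2}\lesssim b^{2k+\frac32}.\label{nl}
\end{gather}
\end{lemma}

\begin{proof}
Lemma \ref{lhardy} gives the bounds on $W$ and $\e$. They imply $\|A\eta\|_{L^2}\le\|Z\|_{L^2}+b\|\nu\e\|_{L^2}\lesssim b^{2k}$, and the same lemma then bounds $\eta$.

In particular $|\e|_*\le1$, so Taylor's formula gives
$$|N|_*\lesssim y^{-2}|\e|_*\big(|\Gamma|_*+|\e|_*\big).$$
The pointwise bound on $N$ follows. For the last estimate we use $|AN|\le C|N|_*/y$. The term containing $\Gamma$ contributes $O(b^{2k+2})$ to $\|AN\|_{L^2}$. The term $y^{-3}|\e|_*^2$ contributes $O(b^{4k}|\log b|^{3/2})$ on $y\ge1$. On $y\le1$ it contributes $O(b^{4k})$ if $k\ge2$, by \eqref{h4} with $p=4$. If $k=1$, then $f''(0)=0$ provides an extra factor $y\ell$ on $y\le1$, and there $|AN|\lesssim b^4\ell^3$.
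\end{proof}

At a trapped state, the Jacobian matrix of $((\e)_M,(\eta)_M)$ with respect to $(\log\lambda,b)$ is $\operatorname{diag}((J)_M,-(J)_M)+O(b)$. By the implicit function theorem, \eqref{orth} determines $(\lambda,b)$ for nearby states. The parameters are continuous in the state, and $\mathcal C^1$ in time along a solution.

Now consider the smooth datum
$$\bar u=Q+\chi(b_0r/3)\,(Q_{b_0}-Q),\qquad\bar v=b_0\,\chi(b_0r/3)\,\Lambda Q_{b_0}.$$
It is trapped with parameters $(1,b_0)$ and $\EE=0$. By \eqref{bog} and \eqref{symb}, its energy is at most $E(Q,0)+Cb_0^2|\log b_0|$.

\begin{definition}[The set of initial data]
We let $\mathcal O$ be an open neighborhood of $(\bar u,\bar v)$ in $\HH^2_a$, so small that its elements are trapped with
\begin{equation}\label{init}
b\le2b_0,\qquad\EE\le b^{4k+1},\qquad E(u_0,v_0)\le E(Q,0)+b_0.
\end{equation}
\end{definition}

\begin{proposition}[Bootstrap and finite time blow up]\label{pboot}
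A solution with data in $\mathcal O$ is trapped, with $\mathcal C^1$ parameters, during its whole life span $[0,T)$. Moreover $T<\infty$ and
\begin{equation}\label{cone}
\Big|\frac{\lambda}{b\,(T-t)}-1\Big|\le\frac1{50}.
\end{equation}
\end{proposition}

\section{The excess of energy and finite time blow up}\label{sen}

In this section $[0,T^*)$, with $0<T^*\le T$, is the largest interval on which the solution is trapped with $\mathcal C^1$ parameters.

\subsection{The modulation equations}

\begin{lemma}[Control of the parameters]\label{lmod}
On $[0,T^*)$,
\begin{equation}\label{mod}
|\beta-b|\lesssim b^{2k+1},\qquad|b_s|\le Cb^{2k},\qquad|b_s|\le\frac{b^2}{100k}.
\end{equation}
For fixed $m\ge M$, and as long as $m\le Y$,
\begin{equation}\label{modm}
\frac d{ds}\big[b\,(J)_m+(\eta)_m\big]=mJ(m)W(m)-(\Psi)_m+O_m(b^{2k+1}).
\end{equation}
\end{lemma}

\begin{proof}
Project the first equation of \eqref{sys1}. By \eqref{orth}, $\beta(\Lambda\e)_M=(F_1)_M$, and hence
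$$|\beta-b|\lesssim b^{2k+1}+b|b_s|.$$
Next project the second equation. We have $(A^*W)_m=-mJ(m)W(m)$, and $(\Lambda\eta)_m=O_m(b^{2k})$ after an integration by parts. Together with \eqref{nl}, this gives \eqref{modm} with the error $O_m(b^{2k+1}+b^2|b_s|)$.

Take $m=M$. The left-hand side is then $b_s(J)_M$, so \eqref{flux} and \eqref{pt} yield
$$(J)_M\,|b_s|\le C\big(1+KM^{1-k}\sqrt{\log M}\big)b^{2k}.$$
If $k\ge2$, then $(J)_M\ge1/C$ and $KM^{1-k}\sqrt{\log M}\le1$ for large $M$. If $k=1$, then $(J)_M\ge(\log M)/C$, so $|b_s|\le CK(\log M)^{-1/2}b^2$. In both cases \eqref{mod} follows for $M$ large and $b_0$ small, and \eqref{modm} follows in turn.
\end{proof}

Since $(\lambda/b)_t=-\beta/b-b_s/b^2$, we obtain
\begin{equation}\label{speed}
\Big|\Big(\frac\lambda b\Big)_t+1\Big|\le\frac1{50},\qquad\text{and so}\qquad-3\le R_t\le-1.
\end{equation}

\subsection{The $\HH^2$ bound}

\begin{lemma}[Energy inequality]\label{len}
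Let $\FF=\EE+2\int W\Sigma$. On $[0,T^*)$,
$$|\FF-\EE|\le CKb^{4k},\qquad(\pa_s+2\beta)\FF\le CKb^{4k+1},$$
where the second inequality is understood in integrated form.
\end{lemma}

\begin{proof}
{\bf step 1} Size of the source terms. By \eqref{symb}, \eqref{nl} and \eqref{mod},
$$|F_1|\lesssim b^{2k+1},\qquad|F_2|\lesssim b^{2k+2}\ell^2,\qquad\|AF_2\|_{L^2}\lesssim b^{2k+\frac32}.$$
We also have $|D_2(b\nu)|\le Cb^2(1+y)^{-3}$, $\|A\pa_b\Gamma\|_X\le Cb$ and $\|\nu\e-A\Lambda\Gamma\|_X\lesssim b^2$. Combining these with \eqref{nu} and \eqref{pt}, we get
\begin{equation}\label{src}
\|G_1\|_X+\|G_2\|_{L^2}\le Cb^{2k+1},\qquad|\Sigma|\le\frac{Cb^{2k}}{(1+y)^3}.
\end{equation}
The constants here do not depend on $K$ and $M$, because every term that does carries an additional positive power of $b$. By \eqref{h1},
\begin{equation}\label{dual}
\int\frac{|w|}{(1+y)^3}\le C\|w\|_X,
\end{equation}
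and this gives the bound on $\FF-\EE$.

\smallskip
{\bf step 2} The energy identity. For $i+j=4$, differentiation on the moving interval gives
\begin{equation}\label{leib}
(\pa_s+2\beta)\int h_1h_2=\int\big(h_2D_ih_1+h_1D_jh_2\big)+R_tY(h_1h_2)(Y).
\end{equation}
From \eqref{sys2} we therefore obtain
\begin{multline*}
\frac12(\pa_s+2\beta)\EE=\frac\beta2\int\frac{\Lambda\Omega}{y^2}W^2+\langle W,G_1\rangle_X+\int Z(G_2-\Sigma)\\
+Y\Big[W_yZ+\frac{R_t}2\Big(Z^2+W_y^2+\frac\Omega{y^2}W^2\Big)\Big](Y).
\end{multline*}
The first term is non-positive by \eqref{Om}. So is the last one, since $R_t\le-1$. Thus
\begin{equation}\label{en1}
\frac12(\pa_s+2\beta)\EE\le-\int Z\Sigma+CKb^{4k+1}.
\end{equation}
This computation is legitimate at our regularity. In the original variables, $e^{i(k+1)\theta}(W,Z)$ is an $H^1_{loc}\times L^2_{loc}$ solution of a linear wave system on $\RR^2$, with a bounded potential and sources in $H^1_{loc}\times L^2_{loc}$. The usual mollification then gives \eqref{en1} in integrated form.

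\smallskip
{\bf step 3} The correction. The second equation of \eqref{sys1} gives $D_3\Sigma=2b\nu A^*W+\Sigma_1$, where
$$\Sigma_1=D_3A\Psi+2b\nu(\Psi+b_sJ-F_2)-2\eta D_2(b\nu).$$
By \eqref{symb}, \eqref{mod} and step 1, $|\Sigma_1|\le Cb^{2k+1}(1+y)^{-3}$. By \eqref{leib},
$$(\pa_s+2\beta)\int W\Sigma=\int Z\Sigma+2b\int\nu WA^*W+\int(G_1\Sigma+W\Sigma_1)+R_tY(W\Sigma)(Y).$$
The second term is non-positive by Lemma \ref{lrep}. The third is at most $CKb^{4k+1}$ by \eqref{src} and \eqref{dual}. The boundary term is $O(b^{4k+2}|\log b|^{1/2})$. When we add \eqref{en1}, the terms $\int Z\Sigma$ cancel and the lemma follows.
\end{proof}

\subsection{Proof of Proposition \ref{pboot}}\ \medskip

{\bf step 1} Improvement of \eqref{boot}. By \eqref{mod},
$$\frac d{ds}\frac{b^{4k}}{\lambda^2}=\Big(2\beta+4k\frac{b_s}b\Big)\frac{b^{4k}}{\lambda^2}\ge\frac{b^{4k+1}}{\lambda^2}.$$
Lemma \ref{len} then shows that $\lambda^{-2}(\FF-CKb^{4k})$ is non-increasing for $C$ large enough. It is initially negative by \eqref{init}. Hence $\EE\le CKb^{4k}$, and we fix $K$ so that $CK\le K^2/2$.

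Next, \eqref{bog}, \eqref{init} and the conservation of energy give
$$b^2\lesssim\int_0^1(b\Lambda Q_b+\eta)^2\le b_0,$$
so that $b\le\frac12b_0^{1/3}$.

\smallskip
{\bf step 2} Blow up. Since $R>0$ and $R_t\le-1$, we have $T^*\le R(0)<\infty$. Suppose that $R$ has a positive limit at $T^*$. By \eqref{mod}, $|\pa_t\log\lambda|+|\pa_t\log b|\le C/R$, so $\lambda$ and $b$ have positive limits as well. By \eqref{h5}, $(u-Q,0)$ is then bounded in $\HH^2$ near $r=0$, and Lemma \ref{lcauchy} gives $T^*<T$. Step 1 and the implicit function theorem extend the trapped regime beyond $T^*$, which is a contradiction.

Therefore $R\to0$ and $\lambda\to0$ as $t\to T^*$. Since $u(t,\lambda(t))=Q(1)+O(b)$ stays away from $Q(0)$, the solution cannot be continuous in $\HH^2_a$ at $T^*$. So $T^*=T$, and \eqref{cone} follows by integrating \eqref{speed} from $t$ to $T$.\qed

\section{Sharp description of the singularity}\label{ssharp}

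We first prove that the parameters of Proposition \ref{pboot} obey \eqref{law2} or \eqref{law1}, and that
\begin{equation}\label{blaw}
b\to0,\qquad\lambda=b\,(T-t)(1+o(1))\qquad\text{as }t\to T.
\end{equation}

\subsection{The law for $k\ge2$}

Here $J\in L^2$. Let
$$\gamma=\frac{2^{3-2k}k^2}{\|J\|^2_{L^2(0,\infty)}},\qquad b_m=b+\frac{(\eta)_m}{(J)_m}=b\big(1+O_m(b^{2k-1})\big).$$
In \eqref{modm} we have $|mJ(m)W(m)|\le CKm^{-1}\sqrt{\log m}\;b^{2k}$. Hence \eqref{flux} gives
\begin{equation}\label{bm}
|\pa_sb_m+\gamma b^{2k}|\le\big(\delta_m+O_m(b)\big)b^{2k},
\end{equation}
where $\delta_m$ depends only on $m$ and $K$, and $\delta_m\to0$ as $m\to\infty$. We may assume that $M$ was chosen with $\delta_M\le\gamma/4$.

Let $\tau=\log(b/\lambda)$. Then $\tau_s=b(1+O(b^2))$ by \eqref{mod}, and $\tau=|\log(T-t)|+O(1)\to\infty$ by \eqref{cone}. Since $b_M=b$, \eqref{bm} gives $b_\tau\le-\frac\gamma4b^{2k-1}$, and so $b\to0$. Consequently $(\lambda/b)_t\to-1$, which proves \eqref{blaw}.

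Now \eqref{bm} holds near $T$ for every fixed $m$, and it reads
$$\Big|\frac d{d\tau}b_m^{2-2k}-(2k-2)\gamma\Big|\le(2k-2)\delta_m+o(1).$$
Integrate, divide by $\tau$, and let first $\tau\to\infty$ and then $m\to\infty$. We find $b^{2-2k}/\tau\to(2k-2)\gamma=c_k^{2-2k}$. With \eqref{blaw}, this is \eqref{law2}.

\subsection{The law for $k=1$}\label{sk1}

Let $v=\pa_tu$, let $B$ be as in \eqref{bog}, and set
$$\mu=T-t,\qquad\rho=\frac r\mu,\qquad\omega=\frac1{\sqrt{1-\rho^2}},\qquad\zeta=yJ=\frac{2y^2}{1+y^2}.$$
By \eqref{cone}, the light cone $\rho=1$ lies at $y=Y_0:=\mu/\lambda$, where $Y_0<Y$ and $Y_0$ is comparable to $1/b$. Define
$$I(t)=\int_0^\mu\omega\,(v+\rho B)\,\zeta\,dr.$$

\begin{lemma}[Identity on the light cone]\label{lI}
We have
$$I=4b\big(|\log b|+O(1)\big),\qquad\mu I_t=-2b\Big(2-\frac{\mu b}\lambda\Big)+O(b^2).$$
\end{lemma}

\begin{proof}
{\bf step 1} The exact identity. Equation \eqref{eq} can be written as
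$$v_t=B_r+\frac{1+\cos u}rB,\qquad B_t=v_r-\frac{\cos u}rv.$$
The weight satisfies $\omega_t=(\rho\omega)_r-\rho\omega/r$ and $(\rho\omega)_t=\omega_r$. Hence
$$\pa_t\big[\omega(v+\rho B)\big]=\pa_r\big[\omega(B+\rho v)\big]+\frac{1+\cos u}r\,\omega(B-\rho v).$$
Multiply by $\zeta$ and integrate over $r<\rho_1\mu$, with $\rho_1<1$. The boundary terms add up to $\zeta B\sqrt{1-\rho_1^2}$, which vanishes as $\rho_1\to1$. Since $\zeta_t=\frac\beta\lambda\Lambda\zeta$ and $\Lambda\zeta=(1+\cos Q(y))\zeta$, we arrive at
\begin{multline}\label{exact}
\lambda I_t=\int_0^{Y_0}\omega\,\Lambda\zeta\Big[\Big(\beta-\frac{2\lambda}\mu\Big)\lambda v+\beta\rho\,\lambda B\Big]dy\\
+\int_0^{Y_0}\omega J\,(\cos u-\cos Q)(\lambda B-\rho\lambda v)\,dy.
\end{multline}

{\bf step 2} Estimate of $I_t$. As $Q_b=Q$, the bounds \eqref{pt} give
\begin{equation}\label{vB}
\lambda v=bJ+O(b^2),\qquad\lambda B=W+O(\e^2/y)=W+O(b^2).
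\end{equation}
In particular $|\lambda B|+|\rho\lambda v|\lesssim b^2|\log b|^{1/2}$. Moreover
$$J|\cos u-\cos Q|\lesssim J|\e|(J+|\e|)\lesssim\frac{b^2|\log b|}{1+y},\qquad\int_0^{Y_0}\frac{\omega\,dy}{1+y}\lesssim|\log b|.$$
The second integral in \eqref{exact} is therefore $O(b^4|\log b|^3)$. Since $\Lambda\zeta\le4/(1+y^2)$, the same bound holds for the term containing $B$ in the first integral. Finally,
$$\int_0^{Y_0}\omega J\Lambda\zeta\,dy=\int_0^\infty\zeta\zeta_y\,dy+O(b)=2+O(b).$$
Thus $\lambda I_t=2b(\beta-2\lambda/\mu)+O(b^3)$. As $\beta=b+O(b^3)$, this is the second claim.

\smallskip
{\bf step 3} Estimate of $I$. We first remove the logarithm in \eqref{pt} near the cone. Consider the average $\overline W=\lambda^{-1}\int_{1/2}^1W(s,\rho Y_0)\,d\rho$. For $k=1$ we have $D_1W=Z+(\beta-b)\nu\e$. By the Cauchy-Schwarz inequality and \eqref{mod},
$$|\overline W_t|=\frac1{\lambda^2}\Big|\int_{1/2}^1(D_1W-\rho W_y)\,d\rho\Big|\lesssim\frac{b^2}{\lambda^2Y_0}\lesssim\frac{b^3}{\lambda^2}\lesssim\Big(\frac{b^2}\lambda\Big)_t.$$
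At $t=0$ we have $|\lambda\overline W|\le b^2$ by \eqref{init} and \eqref{h1}. Hence $|\lambda\overline W|\lesssim b^2$ for all $t$. Since $\|W_y\|_{L^2}\lesssim b^2$, it follows that $|W|\lesssim b^2\ell(\rho)$ for $\rho\le1$. Now \eqref{vB} gives
$$I=b\int_0^{Y_0}\omega\zeta J\,dy+O\Big(b^2Y_0\int_0^1\omega\,\ell(\rho)\,d\rho\Big)=4b\log Y_0+O(b).\qedhere$$
\end{proof}

We now integrate these relations. Define a small $\tilde b>0$ by $I=4\tilde b|\log\tilde b|$, and let $L=|\log\tilde b|$ and $\tau=-\log\mu$. By Lemma \ref{lI}, $\tilde b=b(1+O(1/L))$. Since $\mu I_t=-4(L-1)\tilde bL_\tau$, the same lemma gives
\begin{equation}\label{L}
(L^2)_\tau=2-\frac{\mu b}\lambda+O\Big(\frac1L\Big).
\end{equation}
By \eqref{cone} the right-hand side lies in $[\frac12,2]$. So $L$ is increasing, $L$ is comparable to $\sqrt\tau$ for large $\tau$, and $b\to0$. Furthermore
$$(\mu\tilde b)_t=-\tilde b\,(1+L_\tau)=\lambda_t\big(1+O(1/L)\big).$$
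Integrating from $t$ to $T$ and using the monotonicity of $L$, we get $\mu\tilde b=\lambda(1+O(1/L))$. This proves \eqref{blaw}. It also turns \eqref{L} into $(L^2)_\tau=1+O(\tau^{-1/2})$. Hence $L=\sqrt\tau+O(1)$, and $\lambda=\mu e^{-L}(1+o(1))$ is \eqref{law1}.

\subsection{Proof of Theorem \ref{main}}\ \medskip

{\bf step 1} Convergence of the radiation. By Lemma \ref{lcauchy}, $(u-a,\pa_tu)$ has a limit $(u^*,v^*)$ in $\HH(r>r_0)$ for every $r_0>0$. By Fatou's lemma $(a+u^*,v^*)$ has finite energy. Its energy $e(r_0)$ in $\{r<2r_0\}$ therefore tends to $0$ with $r_0$.

In the region $r<R(t)$, \eqref{symb} and \eqref{pt} give
$$\big\|\big(u-Q(\cdot/\lambda),\pa_tu\big)\big\|_{\HH(r<R)}\lesssim b|\log b|^{\frac12}\to0,\qquad u(t,R(t))\to a.$$
In particular the energy of $u$ in this region tends to $E(Q,0)$. Note also that $Q(\cdot/\lambda)-a\to0$ in $\HH(r>R)$.

It remains to consider the annulus $R(t)<r<r_0$, for $T-t<r_0$. By the local energy inequality, its energy at time $t$ is at most the energy at any later time $t'$ in
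$$R(t)-(T-t)<r<2r_0.$$
The inner radius is positive by \eqref{cone}. Letting $t'\to T$, we find that the annulus carries energy at most $e(r_0)$. The energy between two radii $r_1,r_2$ controls $\big|\int_{u(r_1)}^{u(r_2)}|g|\big|$. So, for $r_0$ small and $t$ near $T$, $u$ is close to $a$ on the annulus, and $|u-a|\le C|g(u)|$ there. Thus
$$\|(u-a,\pa_tu)\|^2_{\HH(R<r<r_0)}\le Ce(r_0).$$
Letting $t\to T$ and then $r_0\to0$, we conclude that $(u^*,v^*)\in\HH$ and
\begin{equation}\label{conv2}
\big(u-Q(\cdot/\lambda),\pa_tu\big)\to(u^*,v^*)\quad\text{in }\HH.
\end{equation}
Splitting the conserved energy over the same three regions gives \eqref{quant}.

\smallskip
{\bf step 2} The final choice of scale. The function called $\lambda$ in the theorem is
$$\tilde\lambda(t)=\int_t^Tb\,dt'.$$
It is $\mathcal C^2$ and satisfies $-\tilde\lambda_t=b$. By \eqref{mod}, $\tilde\lambda/\lambda\to1$. Hence \eqref{law2}, \eqref{law1} and \eqref{blaw} hold for $\tilde\lambda$. The convergence to $Q$ in $H^1_{loc}$ follows from \eqref{symb} and \eqref{pt}.

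With $S$ built from $\tilde\lambda$, we have $\|(S-Q(\cdot/\lambda),0)\|_{\HH}\to0$. Since $|\tilde\lambda b_t|\lesssim b^2$, we also have $\|\pa_tS\|_{L^2}\lesssim b|\log b|^{1/2}\to0$. So \eqref{conv2} implies \eqref{conv}, and the theorem is proved.\qed

\appendix

\section{Hardy type estimates}

\begin{lemma}\label{lhardy}
Let $1\le M\le Y$. On $(0,Y]$,
\begin{equation}\label{h1}
|w(y)|\le C\log^{\frac12}(2+y)\,\|w\|_X.
\end{equation}
If $(h)_M=0$, then, with constants depending only on $M$,
\begin{gather}
\|h\|_{L^\infty}\lesssim\|Ah\|_{L^2},\qquad|h|_*\lesssim y\ell\,\|Ah\|_X,\label{h2}\\
\big\||h|_*/y\big\|_{L^p((0,1),dy/y)}\lesssim\|Ah\|_X\qquad\text{for }k\ge2,\ 2\le p\le\infty,\label{h4}\\
\|(h,0)\|_{\HH^2(y<1)}\lesssim\|Ah\|_X.\label{h5}
\end{gather}
For general $h$, the same bounds hold with $\|h\|_{L^2(y<M)}$ added on the right.
\end{lemma}

\begin{proof}
On $(0,1)$, $\Omega$ is bounded below. So $\|w\|_X$ controls $w$ and $\Lambda w$ in $L^2((0,1),dy/y)$, and hence $w$ in $L^\infty(0,1)$. For $y\ge1$ we have $|w(y)-w(1)|\le\sqrt{\log y}\,\|w_y\|_{L^2}$. This proves \eqref{h1}.

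Let $w=Ah$. Then
$$h=c_0J+h_1,\qquad h_1(y)=J(y)\int_1^y\frac wJ\,dx,\qquad\Lambda h=yw+\kappa h.$$
The quantity $J(y)^2\big|\int_1^y\frac{dx}{xJ^2}\big|$ is bounded, so $|h_1(y)|\le C\|w\|_{L^2(0,\max(1,y))}$. The orthogonality condition gives $c_0=-(h_1)_M/(J)_M$, and thus $|c_0|\lesssim\|w\|_{L^2(y<M)}$. This proves the first bound in \eqref{h2}. Without orthogonality, $c_0$ is estimated using $(h)_M$ as well.

For $y\ge1$, \eqref{h1} gives $|h_1|\le Cy\ell\|w\|_X$. For $y\le1$,
$$\frac{|h_1(y)|}y\le C\int_y^1\Big(\frac yx\Big)^{k-1}|w(x)|\,\frac{dx}x.$$
The Cauchy-Schwarz inequality completes the proof of \eqref{h2}. If $k\ge2$, the right-hand side is a multiplicative convolution with an integrable kernel, and Young's inequality gives \eqref{h4}.

Finally, $h_{yy}=w_y+(\kappa h/y)_y$. For $k\ge2$, \eqref{h5} follows from \eqref{h4} with $p=2$. For $k=1$ it follows from $h_y-h/y=w+O(y|h|)$ on $(0,1)$.
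\end{proof}

\section{The Cauchy problem}

The following facts are classical, compare \cite{ST}. We include the argument in the present functional setting.

\begin{lemma}\label{lcauchy}
Every datum in $\HH^2_a$ generates a unique maximal solution $(u,\pa_tu)\in\mathcal C([0,T),\HH^2_a)$. It conserves $E$ and obeys the local energy inequality on light cones. If $T<\infty$, then for every $r_0>0$ the pair $(u-Q,\pa_tu)$ converges in $\HH(r>r_0)$ as $t\to T$, and $(u-Q,0)$ is unbounded in $\HH^2(r<r_0)$.
\end{lemma}

\begin{proof}
With $\phi=u-Q$, the function $e^{ik\theta}\phi$ solves the wave equation on $\RR^2$ with source $e^{ik\theta}\mathcal N$, where
$$\mathcal N=-k^2r^{-2}\big[f(Q+\phi)-f(Q)-\phi\big].$$
Let $(\phi,0)$ range over a bounded subset of $\HH^2$. For $r\ge r_0$, $|\mathcal N|_*$ is bounded by a multiple of $r^{-2}|\phi|_*$. For $r\le1$, since $f'(Q(0))=1$, it is bounded by a multiple of $r^{-2}|\phi|_*(r^2+|\phi|_*^n)$. Here $n=1$ if $k\ge2$, and $n=2$ if $k=1$. By \eqref{h2} and \eqref{h4}, $e^{ik\theta}\mathcal N$ is bounded in $H^1(\RR^2)$, and the same bounds apply to differences. Duhamel's formula and the contraction principle give a solution on a time interval depending only on the $\HH^2$ norm of the data. At this regularity the energy identities follow by integration by parts.

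Suppose that $T<\infty$. The energy bounds $\|u\|_{L^\infty}$, $\|u_r\|_{L^2}$ and $\|u_t\|_{L^2}$. Integrating $u_t$ in time, it also bounds $\|\phi/r\|_{L^2(r>r_0)}$. Hence $e^{ik\theta}\mathcal N$ is bounded in $H^1(r>r_0)$ on $[0,T)$, for every $r_0$.

After a cut-off vanishing near $r=0$, $e^{ik\theta}\phi$ therefore solves a wave equation with source in $L^\infty_tL^2$, and so it converges in the energy norm. If $(\phi,0)$ were bounded in $\HH^2(r<r_0)$, the source would be bounded in $H^1(\RR^2)$. The solution would then stay bounded in $\HH^2_a$ and extend beyond $T$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AM} C. Antonini, F. Merle, Optimal bounds on positive blow-up solutions for a semilinear wave equation, Int. Math. Res. Not. 2001, no. 21, 1141--1167.

\bibitem{BCT} P. Bizo\'n, T. Chmaj, Z. Tabor, Formation of singularities for equivariant $(2+1)$-dimensional wave maps into the 2-sphere, Nonlinearity 14 (2001), 1041--1053.

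\bibitem{BOS} P. Bizo\'n, Yu. N. Ovchinnikov, I. M. Sigal, Collapse of an instanton, Nonlinearity 17 (2004), 1179--1191.

\bibitem{Bo} E. B. Bogomol'nyi, The stability of classical solutions, Sov. J. Nucl. Phys. 24 (1976), 449--454.

\bibitem{Co} R. C\^ote, Instability of nonconstant harmonic maps for the $(1+2)$-dimensional equivariant wave map system, Int. Math. Res. Not. 2005, no. 57, 3525--3549.

\bibitem{Je} U. Jeong, Quantized slow blow-up dynamics for the energy-critical corotational wave maps problem, arXiv:2312.16452.

\bibitem{Kim} K. Kim, Sharp universal rate for stable blow-up of corotational wave maps, arXiv:2202.11150.

\bibitem{KST1} J. Krieger, W. Schlag, D. Tataru, Renormalization and blow up for charge one equivariant critical wave maps, Invent. Math. 171 (2008), 543--615.

\bibitem{KST2} J. Krieger, W. Schlag, D. Tataru, Renormalization and blow up for the critical Yang-Mills problem, Adv. Math. 221 (2009), 1445--1521.

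\bibitem{OS} Yu. N. Ovchinnikov, I. M. Sigal, On collapse of wave maps, arXiv:0909.3085.

\bibitem{RR} P. Rapha\"el, I. Rodnianski, Stable blow up dynamics for the critical co-rotational wave maps and equivariant Yang-Mills problems, Publ. Math. IH\'ES 115 (2012), 1--122; arXiv:0911.0692.

\bibitem{RS} I. Rodnianski, J. Sterbenz, On the formation of singularities in the critical $O(3)$ $\sigma$-model, Ann. of Math. 172 (2010), 187--242.

\bibitem{ST} J. Shatah, A. S. Tahvildar-Zadeh, On the Cauchy problem for equivariant wave maps, Comm. Pure Appl. Math. 47 (1994), 719--754.

\bibitem{St} M. Struwe, Equivariant wave maps in two space dimensions, Comm. Pure Appl. Math. 56 (2003), 815--823.

\end{thebibliography}

\end{document}
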